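# Farkas polytopes for stochastic games and optimal inapproximability of minimal witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funke, Jantsch and Baier proved that the witnessing subsystems of a Markov decision process (MDP) are described by the supports of the points, and of the vertices, of a polytope with polynomially many inequalities. We extend this correspondence to all turn-based stochastic games, with no stopping assumption. The polytope uses auxiliary variables and succinctly represented coefficients. We also determine how well its sparsest vertex, that is, a minimum witness, can be approximated. For every $\varepsilon>0$, approximation within $N^{1-\varepsilon}$ is NP-hard already for acyclic MDPs with $N$ states, for both maximal and minimal reachability. The same optimal bound follows for minimum satisfying assignments of monotone circuits.

## 1. Introduction

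### Setting

A *game* $G$ has a finite set $V$ of Max, Min and random vertices, an initial vertex $s_0\in V$, and two further absorbing vertices $\mathrm{goal}$ and $\mathrm{fail}$. At a Max or Min vertex, the owner chooses a successor. At a random vertex, the successor is drawn from a rational distribution given in binary. Max maximizes the probability of reaching $\mathrm{goal}$, and Min minimizes it.

Fix a set $D\subseteq V$ of deletable vertices and a rational $\lambda\in(0,1]$. For $R\subseteq D$, the *subsystem* $G_R$ treats every vertex of $D\setminus R$ as $\mathrm{fail}$. Let $v_R$ be its value vector. We call $R$ a *witness* if $v_R(s_0)\ge\lambda$.

An MDP is a game whose states all belong to one player and whose state-action pairs are the random vertices. The owner Min gives $\mathbf{Pr}^{\min}$, and the owner Max gives $\mathbf{Pr}^{\max}$.

### Previous results

**The polytope correspondence.** The main theorem of Funke, Jantsch and Baier [1, Theorem 5.4] concerns MDPs that reach $\mathrm{goal}$ or $\mathrm{fail}$ almost surely under every scheduler. It gives one polytope for $\mathbf{Pr}^{\min}$, with $D$ the states, and another for $\mathbf{Pr}^{\max}$, with $D$ the state-action pairs. In each case, $R$ is a witness if and only if some point, equivalently some vertex, has support in $R$.

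Later work treats end components and rewards [2], probabilistic timed automata [3], multi-objective queries [4], and multi-objective $\omega$-regular queries [5]. All these extensions have one player. With two players, the Bellman inequalities define a nonconvex set, and fixing Max's strategy gives a union of exponentially many polytopes.

Schewe [6] encoded *deterministic* games by linear programs with exponentially long coefficients. The convex encodings known for *stochastic* games use nonlinear constraints at random vertices [7, 8, 9]. Recent preprints, building on OpenAI's price-search method, give polynomial-time algorithms for mean-payoff games and, by work of Fearnley, for $\ell_\infty$-contractions; see [10, 11]. The latter computes the value of a single stochastic game. It does not give one polytope describing all its subsystems, and we do not use it.

**Minimum witnesses.** Finding a minimum witness is NP-hard for MDPs [12], acyclic Markov chains [1], and Markov chains of bounded treewidth [13]. For smallest MDP counterexamples to safety formulas, Chadha and Viswanathan [12] exclude the ratio $2^{\log^{1-\varepsilon}N}$ unless NP has quasipolynomial algorithms.

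A closely related problem is Minimum Monotone Satisfying Assignment (MMSA). The NP-hardness factors known to me are $2^{\log^{1-o(1)}N}$ [14] and, using the PCP of [15], $N^{1/(\log\log N)^{O(1)}}$. Both are $N^{o(1)}$. Polynomial factors were known when the circuit may contain negations [16], or under a planted dense subgraph conjecture [17]. See [18] for a recent account.

### New results

**Theorem 1 (Farkas polytopes for games).** From $G,D,\lambda$ one can compute in polynomial time a system $\Sigma$ of linear inequalities in nonnegative variables, including $z_s$ for $s\in D$. Each inequality has at most three variables. Its coefficients and constant summands are powers $2^e$, specified by the integer $e$ in binary.

The solution set of $\Sigma$ is bounded. Let $\mathcal P$ be the polytope obtained by projecting it to $\mathbb R^D$. For every $R\subseteq D$, the following are equivalent.

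1. $R$ is a witness.
2. Some point of $\mathcal P$ has support contained in $R$.
3. Some vertex of $\mathcal P$ has support contained in $R$.
4. $\Sigma$ has a solution that vanishes on $D\setminus R$ and whose nonzero coordinates are powers $2^e$, with integers $e$ of polynomial bit length.

In particular, the minimum witnesses are exactly the supports of the vertices of $\mathcal P$ with the most zeros.

One construction thus covers both halves of [1, Theorem 5.4], any alternation between the players, and arbitrary end components. The certificates in item 4 can be checked in polynomial time.

**Theorem 2 (optimal inapproximability).** Fix $\varepsilon\in(0,\frac12)$. Given an MDP with $N$ nonterminal states that satisfies a reachability constraint, it is NP-hard to distinguish the following cases:

- some witness has at most $N^{\varepsilon}$ nonterminal states;
- every witness has at least $N^{1-\varepsilon}$ nonterminal states.

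This holds for each of the constraints $\mathbf{Pr}^{\max}_{s_0}(\lozenge\mathrm{goal})\ge1$ and $\mathbf{Pr}^{\min}_{s_0}(\lozenge\mathrm{goal})\ge2^{-N}$. It holds for acyclic MDPs with at most two transitions per state, all of probability $\frac12$ or $1$. The same gap is NP-hard for MMSA on monotone circuits with $N$ nodes.

Returning the whole MDP achieves ratio $N$, so the exponent is optimal. By [1, Corollary 5.5], the gap also holds for the sparsest vertices of the two original Farkas polytopes.

**Scope.** In ordinary binary notation the coefficients of $\Sigma$ are exponentially long, as in [6] and unlike those in [1]. Theorem 2 uses two actions at some states and does not settle approximability for Markov chains.

**Sources of ideas.** Exponentiating values comes from [6]. Lemma 5 is a min-max analogue of the folding used by Ben-Tal and Nemirovski [19] to approximate the second-order cone. Lemma 7 is the construction of Guruswami, Umans and Vadhan [20]. Marx [21] used a conjunction over a perfect hash family for parameterized MMSA.

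## 2. Proof of Theorem 1

### 2.1 Simple games

A game is *simple* if every $s\in V$ has two successors $s',s''$, possibly equal, and every random vertex is a fair coin. The following standard transformation (cf. [24]) makes $G$ simple.

Replace each player's choice by a binary tree with the same owner. For a random vertex $s$ with positive probabilities $a_1/Q,\dots,a_d/Q$, take the least $k$ with $2^k>Q$. Split $\{0,\dots,2^k-1\}$ into consecutive intervals of lengths $a_1,\dots,a_d,2^k-Q$. Starting at $s$, draw the bits of a uniform number, most significant first, until its interval is determined. Then move to the corresponding successor, or back to $s$ for the last interval.

At most $d$ prefixes of each length are undecided, so this uses at most $dk$ vertices. No new vertex is put in $D$. The transformation takes polynomial time and preserves $v_R(s_0)$ for every $R$.

From now on $G$ is simple and $n=|V|$. For a real vector $x$ on $V\cup\{\mathrm{goal},\mathrm{fail}\}$, put
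$$
F_s(x)=\begin{cases}
\max(x_{s'},x_{s''})&\text{at Max vertices},\\
\min(x_{s'},x_{s''})&\text{at Min vertices},\\
(x_{s'}+x_{s''})/2&\text{at random vertices}.
\end{cases}
$$
Each $F_s$ is monotone and commutes with adding a constant and with positive scaling.

We use two classical facts [22, 23]. Both players have positional strategies that are optimal from every vertex. Also, $v_R(s)=F_s(v_R)$ at every undeleted $s\in V$.

Fix optimal positional strategies. The positive values at nonterminal vertices then solve a nonsingular system $2(I-P)v=2b$, where $P$ is the transition matrix on these vertices and $b$ lists the one-step probabilities of reaching $\mathrm{goal}$. The system is integral, and its matrix has rows of $\ell_1$-norm at most $4$. By Cramer's rule,
$$
\text{every }v_R(s)\text{ is a rational with denominator at most }4^n. \tag{1}
$$

### 2.2 Certificates with slack

Let $M,c$ be positive integers. A *$c$-potential for $R$* is a vector $x\ge0$ with $x_{\mathrm{goal}}=M$ that vanishes on $\mathrm{fail}$ and on $D\setminus R$, and satisfies
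$$
x_s\le F_s(x)-c\qquad\text{for every }s\in V\text{ with }x_s>0.
$$
The slack $c$ excludes spurious solutions on end components. Later it also absorbs approximation errors.

**Lemma 3.**

(a) Every $c$-potential for $R$ satisfies $x\le Mv_R$.

(b) Some integer-valued $c$-potential for $R$ satisfies $x\ge Mv_R-(c+1)4^n$.

*Proof.* Write $v=v_R$.

(a) Suppose $\Delta=\max_s(x_s-Mv(s))$ is positive. A maximizer $s$ is nonterminal, undeleted, and has $x_s>0$. Hence
$$
x_s\le F_s(x)-c\le Mv(s)+\Delta-c=x_s-c,
$$
a contradiction.

(b) Let $W=\{s\in V:v(s)>0\}$, and let $\sigma$ be an optimal positional strategy for Max. Then $v(\sigma(s))=v(s)$ at Max vertices in $W$.

Give rank $0$ to all vertices outside $W$, including both terminals. Assign ranks $1,2,\dots$ one at a time, each to an unranked vertex $s$ of one of these kinds:

- a Max vertex with $\sigma(s)$ ranked;
- a Min vertex with both successors ranked;
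- a random vertex with at least one successor ranked.

Every vertex receives a rank. Otherwise Min could keep the play among the unranked vertices forever against $\sigma$, although they have positive value.

Write $\rho(s)\le n$ for the rank, and put $\tau_s=4^n-4^{n-\rho(s)}\in[0,4^n-1]$. Fix $s\in W$ and let $h=4^{n-\rho(s)}\ge1$. Every vertex $t$ has $\tau_t\le\tau_s+h$, and every vertex of smaller rank has $\tau_t\le\tau_s-3h$.

Thus $\tau$ drops by at least $1$ along $\sigma$, along both edges of a Min vertex, and on average at a random vertex. In these three senses $v$ does not drop. Therefore $\xi=Mv-(c+1)\tau$ satisfies
$$
\xi_s\le F_s(\xi)-(c+1)\qquad(s\in W).
$$

Set $x=\max(0,\lfloor\xi\rfloor)$ coordinatewise. Outside $W$ we have $x=Mv$, which gives the boundary conditions. Everywhere,
$$
x\ge\xi-1\ge Mv-(c+1)4^n.
$$
If $s\in V$ and $x_s>0$, then $s\in W$ and $x_s\le\xi_s\le F_s(\xi)-c-1\le F_s(x)-c$. ∎

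Let $\beta$ be the denominator of $\lambda$. Let $L$ be the least positive integer with $2^L>\beta(L+3)16^n$, so $L=O(n+\log\beta)$. Fix
$$
M=2^L,\qquad \theta=\lceil M\lambda\rceil-(L+3)4^n.
$$
Since $1/\beta\le\lambda\le1$, we have $0<\theta\le M$. None of these parameters depends on $R$.

**Corollary 4.** If $R$ is a witness, it has an integer-valued $(L+2)$-potential with $0\le x\le M$ and $x_{s_0}\ge\theta$. Conversely, if $R$ has a $1$-potential with $x_{s_0}\ge\theta$, then $R$ is a witness.

*Proof.* The first claim follows from Lemma 3 and integrality. For the second, Lemma 3(a) gives
$$
v_R(s_0)\ge\frac{\theta}{M}\ge\lambda-\frac{(L+3)4^n}{M}>\lambda-\frac1{\beta4^n}.
$$
By (1), a value smaller than $\lambda$ is smaller by at least $1/(\beta4^n)$. ∎

### 2.3 Averaging by folding

The key step is that minima, maxima and constant shifts can compute an average to exponential relative precision in linearly many steps.

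For $0\le j\le L-2$, put $\kappa_j=2^{L-2-j}$. Given reals $a_0,b_0$, define
$$
a_{j+1}=\max(a_j,b_j)-\kappa_j,\qquad
b_{j+1}=\min(a_j,b_j)+\kappa_j. \tag{2}
$$
Let $\mu(a_0,b_0)=\min(a_{L-1},b_{L-1})$.

**Lemma 5.** We always have $\mu(a_0,b_0)\le(a_0+b_0)/2$. If $|a_0-b_0|\le2^L$, then also $\mu(a_0,b_0)\ge(a_0+b_0)/2-1$.

*Proof.* Each step preserves $a_j+b_j$, which gives the upper bound. Moreover,
$$
a_{j+1}-b_{j+1}=|a_j-b_j|-2^{L-1-j}.
$$
So $|a_j-b_j|\le2^{L-j}$ implies $|a_{j+1}-b_{j+1}|\le2^{L-1-j}$. By induction the final two numbers differ by at most $2$, and each is within $1$ of their average. ∎

### 2.4 The inequalities

The system $\Sigma$ has nonnegative variables $z_s$ for $s\in V$. Each random vertex also has its own nonnegative variables $A_j,B_j$ for $0\le j\le L-1$. We use the constants and abbreviation
$$
z_{\mathrm{goal}}=2^M,\qquad z_{\mathrm{fail}}=0,\qquad u_t=\frac{1+z_t}{4}.
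$$
The inequalities are as follows.

- **Threshold:** $z_{s_0}\ge2^\theta$.
- **Max vertex $s$:** $z_s\le(u_{s'}+u_{s''})/2$.
- **Min vertex $s$:** $z_s\le u_{s'}$ and $z_s\le u_{s''}$.
- **Random vertex $s$:**
$$
A_0\le u_{s'},\qquad B_0\le u_{s''},\qquad z_s\le A_{L-1},\qquad z_s\le B_{L-1},
$$
and, for $0\le j\le L-2$,
$$
A_{j+1}\le2^{-\kappa_j}\frac{A_j+B_j}{2},\qquad
B_{j+1}\le2^{\kappa_j}A_j,\qquad
B_{j+1}\le2^{\kappa_j}B_j. \tag{3}
$$

There are $O(nL)$ variables and inequalities, and every exponent has $O(L)$ bits.

### 2.5 The equivalences

**Item 2 implies item 1.** Take a solution of $\Sigma$ that vanishes on $D\setminus R$. Put $x_t=\log_2\max(1,z_t)$, so that $u_t\le2^{x_t-1}$. At a Max or Min vertex this immediately gives
$$
z_s\le2^{F_s(x)-1}. \tag{4}
$$
At a random vertex, (3) gives
$$
A_{j+1}B_{j+1}\le\max(A_j,B_j)\min(A_j,B_j)=A_jB_j.
$$
Hence $z_s^2\le A_0B_0\le u_{s'}u_{s''}$, and (4) holds here too.

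Whenever $x_s>0$ we have $z_s=2^{x_s}$. Thus $x$ is a $1$-potential for $R$ with $x_{s_0}\ge\theta$. By Corollary 4, $R$ is a witness.

**Boundedness.** The same argument applies to every solution, with $R=D$. Lemma 3(a) then gives $z_s\le2^M$. The auxiliary variables are bounded by induction on $j$.

**Item 1 implies item 4.** Take the integer potential $x$ from Corollary 4. Set $z_s=2^{x_s}$ if $x_s>0$, and $z_s=0$ otherwise. The threshold inequality holds because $x_{s_0}\ge\theta>0$. Also $u_t\ge2^{x_t-2}$ for every $t$.

At a random vertex $s$, run (2) from $(a_0,b_0)=(x_{s'},x_{s''})$ and set
$$
A_j=2^{a_j-j-2},\qquad B_j=2^{b_j-j-2}.
$$
The inequalities for $A_0$ and $B_0$ hold. So does (3), because
$$
A_{j+1}=2^{-\kappa_j-1}\max(A_j,B_j),\qquad
B_{j+1}=2^{\kappa_j-1}\min(A_j,B_j).
$$
Since $0\le x\le2^L$, Lemma 5 gives $\min(A_{L-1},B_{L-1})\ge2^{F_s(x)-L-2}$.

At a Max or Min vertex, every upper bound on $z_s$ is at least $2^{F_s(x)-3}\ge2^{F_s(x)-L-2}$. Because $x$ is an $(L+2)$-potential, $z_s\le2^{F_s(x)-L-2}$ for all $s\in V$. Hence all inequalities hold. All exponents are integers of absolute value $O(M)$, so they have $O(L)$ bits.

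**The remaining implications.** Items 3 and 4 each imply item 2. If item 2 holds, the equations $z_s=0$ for $s\in D\setminus R$ cut out a nonempty face of $\mathcal P\subseteq\mathbb R^D_{\ge0}$. Any vertex of that face proves item 3.

The support of every vertex is therefore a witness, and every witness contains such a support. This gives the statement about minimum witnesses. ∎

To check a certificate from item 4, one compares sums of at most four powers of two. This takes polynomial time: merge equal powers by carrying, then compare the sorted exponents.

### 2.6 Removing chance from all subsystems at once

Without exponentiation, folding gives a representation of polynomial bit size.

**Proposition 6.** One can compute in polynomial time a deterministic mean-payoff game with $O(nL)$ vertices, integer weights of absolute value at most $2^L$, and a distinguished Max edge $e_s$ for each $s\in D$, with the following property. A set $R$ is a witness if and only if, after deleting $e_s$ for all $s\in D\setminus R$, Max can ensure nonnegative mean payoff from every vertex.

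*Proof.* Call a real vector $y$ a *subsolution* of a mean-payoff game if $y_p\le\max_{p\to q}(w_{pq}+y_q)$ at Max vertices and $y_p\le\min_{p\to q}(w_{pq}+y_q)$ at Min vertices.

A subsolution exists exactly when Max can ensure nonnegative mean payoff everywhere. Given $y$, Max chooses maximizing edges, and the inequalities telescope. Conversely, fix an optimal positional strategy [23]. The remaining graph has no negative cycle, so we may take $y_p$ to be the least weight of a finite, possibly empty, path from $p$.

Let $\widetilde F_s(y)=\mu(y_{s'},y_{s''})$ at random vertices, and let $\widetilde F_s=F_s$ elsewhere. Introduce one vertex for each min or max gate to obtain a game encoding
$$
y_s\le\max\bigl(y_{\mathrm{fail}},\widetilde F_s(y)-1\bigr),\qquad
y_{\mathrm{goal}}\le y_{\mathrm{fail}}+M,\qquad
y_{\mathrm{fail}}\le y_{s_0}-\theta.
$$
Let $e_s$ be the second option in the displayed maximum.

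If $R$ is a witness, take the potential from Corollary 4 and evaluate the gates exactly. By Lemma 5 this is a subsolution.

Conversely, normalize a subsolution so that $y_{\mathrm{fail}}=0$. By monotonicity, each gate coordinate is at most the gate's exact value. Put $x_s=\max(0,y_s)$ for $s\ne\mathrm{goal}$, and $x_{\mathrm{goal}}=M$. Since $\widetilde F_s(y)\le F_s(y)\le F_s(x)$, this is a $1$-potential for $R$ with $x_{s_0}\ge\theta$. ∎

For $R=D$, this is a direct converse to the reduction of Zwick and Paterson [24] from mean-payoff games to simple stochastic games.

## 3. Proof of Theorem 2

Notation in this section is independent of Section 2.

A *monotone circuit* has inputs, constants, and AND and OR gates of fan-in two. Larger conjunctions and disjunctions below stand for binary trees. A set $T$ of inputs *satisfies* the circuit if setting exactly those inputs to true makes the output true. MMSA asks for a smallest such set.

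A *proof* of a circuit is a set of nodes that contains the output, both children of each of its AND gates, at least one child of each of its OR gates, and no constant $0$. The inputs in a proof satisfy the circuit. Conversely, the true nodes under a satisfying assignment form a proof.

We reduce from 3-SAT. First we create a gap that is almost as large as the number of inputs. Then we compose the circuit with itself, so that the internal gates have little effect on the exponent.

Fix an integer $t\ge2$ with
$$
\frac{t+4}{t^2}<\varepsilon,\qquad \frac{t^2}{(t+1)^2}>1-\varepsilon. \tag{5}
$$
Let $\varphi$ be a 3-CNF formula. By adding unused variables, assume it has $n$ variables and at most $n$ clauses, where $n\ge t$ is a power of two. Put
$$
d=n^t,\quad q=n^{t+2},\quad \ell=d^t=n^{t^2},\quad m=q^t=n^{t^2+2t},\quad k=nq=n^{t+3}.
$$

### 3.1 Short lists

We include the proof of the form of [20] that we need.

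**Lemma 7.** One can construct in polynomial time $\mathbb F_2$-linear maps $\Gamma_y:\mathbb F_2^n\to\mathbb F_q^t$, for $y\in\mathbb F_q$, with the following property. If $T\subseteq\mathbb F_q^t$ and $|T|<\ell$, then
$$
\mathcal L(T)=\{w\in\mathbb F_2^n:\Gamma_y(w)\in T\text{ for every }y\}
$$
has fewer than $\ell$ elements.

*Proof.* Choose an irreducible $P\in\mathbb F_q[Y]$ of degree $n$. Over finite fields of characteristic two, irreducible polynomials of a given degree can be constructed in deterministic polynomial time [25]. Define
$$
f_w=\sum_{j=1}^nw_jY^{j-1},\qquad
f_{w,i}=f_w^{\,d^i}\bmod P,\qquad
\Gamma_y(w)=\bigl(f_{w,i}(y)\bigr)_{0\le i<t}.
$$
These maps are $\mathbb F_2$-linear because $d$ is a power of two.

Since $|T|<d^t$, some nonzero polynomial $Q$ over $\mathbb F_q$ in $t$ variables, of degree less than $d$ in each, vanishes on $T$. Let $w\in\mathcal L(T)$. The univariate polynomial $Q(f_{w,0},\dots,f_{w,t-1})$ vanishes on $\mathbb F_q$ and has degree less than $tdn\le q$. It is therefore zero.

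Reducing modulo $P$ shows that $f_w$, as an element of the field $\mathbb F_q[Y]/(P)$, is a root of
$$
Q(Z,Z^d,\dots,Z^{d^{t-1}}).
$$
This polynomial is nonzero by uniqueness of base-$d$ expansions, and its degree is less than $\ell$. Distinct vectors $w$ give distinct roots. ∎

### 3.2 Searching a list with a monotone circuit

**Lemma 8.** One can construct in polynomial time a monotone circuit $C$ with $m$ inputs such that:

(a) every input has a path to the output, and the set of all inputs satisfies $C$;

(b) if $\varphi$ is satisfiable, some set of at most $k$ inputs satisfies $C$;

(c) if $\varphi$ is unsatisfiable, every satisfying set has at least $\ell$ inputs.

*Proof.* The inputs are $X_b$ for $b\in\mathbb F_q^t$. The circuit extends assignments one bit at a time, and extends only those in the list determined by the true inputs. It refers to assignments by their hash values.

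*Hashes.* Let $K$ be the field of order $4n^3\ell^2$, which is a power of two. Let $\mathcal H$ consist of the linear maps $w\mapsto f_w(\alpha)$ for $\alpha\in K$. Two distinct vectors collide for fewer than $n$ choices of $\alpha$. A set of at most $2n\ell$ vectors has fewer than $2n^2\ell^2$ pairs. Hence some $h\in\mathcal H$ is injective on it.

*Construction.* Let $\mathcal G$ consist of the maps $\Gamma_y$ and, for each clause $\gamma$, the projection $\pi_\gamma$ onto its variables. All these maps are linear. Write $e_1,\dots,e_n$ for the unit vectors.

For each $h\in\mathcal H$, build a separate copy of the following gates. Here $a\in K$, $g\in\mathcal G$, $0\le j<n$, and $b$ ranges over the codomain of the relevant map.
$$
\begin{aligned}
E_0(a,g,b)&=[a=0\text{ and }b=0],\\
U_j(a)&=\bigwedge_{y\in\mathbb F_q}\ \bigvee_b\bigl(E_j(a,\Gamma_y,b)\wedge X_b\bigr),\\
E_{j+1}(a,g,b)&=\bigvee_{e\in\{0,e_{j+1}\}}\Bigl(U_j(a-h(e))\wedge E_j\bigl(a-h(e),g,b-g(e)\bigr)\Bigr),\\
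C_h&=\bigvee_{a\in K}\ \bigwedge_{\gamma}\ \bigvee_{b\text{ satisfying }\gamma}E_n(a,\pi_\gamma,b).
\end{aligned}
$$
The output is
$$
C=\Bigl(\bigwedge_{h\in\mathcal H}C_h\Bigr)\vee\Bigl(\bigwedge_bX_b\Bigr).
$$
All index sets have polynomial size because $t$ is fixed. The last conjunction gives (a).

*Proof of (b).* Let $w$ satisfy $\varphi$. Let $w^j$ agree with $w$ in the first $j$ coordinates and be zero elsewhere. Take
$$
T=\{\Gamma_y(w^j):y\in\mathbb F_q,\ 0\le j<n\},
$$
so $|T|\le k$.

Fix $h$. We show by induction that $E_j(h(w^j),g,g(w^j))$ is true for every $g$. This holds for $j=0$. If it holds for some $j<n$, then $U_j(h(w^j))$ is true by the choice of $T$. Taking $e=w^{j+1}-w^j$ proves it for $j+1$. The case $j=n$ shows that $C_h$ is true.

*Proof of (c).* Suppose $T$ satisfies $C$ and $|T|<\ell$. Since $\ell<m$, every $C_h$ is true. Put $\mathcal L=\mathcal L(T)$ and
$$
\mathcal L'=\{0\}\cup\mathcal L\cup\bigcup_{j=1}^n(\mathcal L+e_j).
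$$
Lemma 7 gives $|\mathcal L'|\le2n\ell$. Fix $h\in\mathcal H$ that is injective on $\mathcal L'$. We claim that, in the copy belonging to $h$:

- $(\mathrm I_j)$ If $E_j(a,g,b)$ is true, some $w\in\mathcal L'$ has $h(w)=a$ and $g(w)=b$.
- $(\mathrm{II}_j)$ If $U_j(a)$ is true, some $w\in\mathcal L$ has $h(w)=a$.

Statement $(\mathrm I_0)$ holds with $w=0$.

Assume $(\mathrm I_j)$, and let $U_j(a)$ be true. For each $y$, some vector in $\mathcal L'$ has hash $a$ and has its $\Gamma_y$-image in $T$. By injectivity this is the same vector for every $y$. It therefore lies in $\mathcal L$, proving $(\mathrm{II}_j)$.

Now assume $(\mathrm I_j)$ and $(\mathrm{II}_j)$, and let $E_{j+1}(a,g,b)$ be true through the choice $e$. By $(\mathrm{II}_j)$, some $w\in\mathcal L$ has $h(w)=a-h(e)$. By $(\mathrm I_j)$ and injectivity, this same $w$ has $g(w)=b-g(e)$. Then $w+e\in\mathcal L'$ has hash $a$ and $g$-image $b$. This proves $(\mathrm I_{j+1})$.

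Finally, $C_h$ is true through some $a$. By $(\mathrm I_n)$, each clause is satisfied by a vector in $\mathcal L'$ with hash $a$. There is at most one such vector, so $\varphi$ is satisfiable. ∎

### 3.3 Composition

Choose an integer $r$, depending only on $t$, such that $C$ has at most $n^r$ nodes. Let $C^{(1)}=C$. Obtain $C^{(i+1)}$ from $C$ by replacing each input with a separate copy of $C^{(i)}$.

Delete all nodes of $C^{(r)}$ that have no path to the output, and let $N$ be the number of remaining nodes. The circuit consists of $1+m+\dots+m^{r-1}\le m^r$ copies of $C$. By Lemma 8(a) it retains all $m^r$ inputs, and these together satisfy it. Thus
$$
n^{rt^2}\le m^r\le N\le(nm)^r=n^{r(t+1)^2}. \tag{6}
$$
In particular, the construction takes polynomial time.

Suppose $\varphi$ is satisfiable. In the top copy of $C$, choose a proof using at most $k$ inputs, and recurse into the copies attached to those inputs. This uses at most $1+k+\dots+k^{r-1}\le k^r$ copies. By (5) and (6), the resulting proof has size at most
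$$
(nk)^r=n^{r(t+4)}\le N^\varepsilon. \tag{7}
$$

Suppose $\varphi$ is unsatisfiable. A satisfying set for $C^{(i+1)}$ must satisfy at least $\ell$ disjoint copies of $C^{(i)}$. By induction, every satisfying set for $C^{(r)}$, and hence every proof, has size at least
$$
\ell^r=n^{rt^2}\ge N^{1-\varepsilon}. \tag{8}
$$
This proves the assertion about MMSA.

### 3.4 From circuits to MDPs

Use the $N$ nodes of $C^{(r)}$ as nonterminal states, with the output as $s_0$. Inputs and constants $1$ move to $\mathrm{goal}$. Constants $0$ move to $\mathrm{fail}$. Gates move to their children as follows.

| | OR gate | AND gate |
|---|---|---|
| MDP for $\mathbf{Pr}^{\max}$ | two deterministic actions | one fair coin |
| MDP for $\mathbf{Pr}^{\min}$ | one fair coin | two deterministic actions |

Both MDPs are acyclic, and all their nonterminal states are reachable, so they meet the assumptions of [1]. In every subsystem, all values are integer multiples of $2^{-N}$.

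Fix a set $R$ of retained states. In the first MDP, call a state *good* if its value in the subsystem is $1$. In the second, call it good if its value is positive, equivalently at least $2^{-N}$. In both cases, a state is good exactly when it belongs to $R$ and is one of the following:

- an input or a constant $1$;
- an OR gate with a good child;
- an AND gate with two good children.

If $s_0$ is good, the good states form a proof contained in $R$. Conversely, every node of a proof contained in $R$ is good, by induction from the inputs. Hence $R$ is a witness if and only if it contains a proof.

The full MDP satisfies its constraint because $C^{(r)}$ is satisfiable. Subsystems in [1] may also redirect individual transitions to $\mathrm{fail}$. This cannot increase a value, so it does not change the minimum number of states. Bounds (7) and (8) now prove Theorem 2. ∎

### 3.5 Variants

**Other size measures.** Every retained state has one or two transitions. Approximation within $N^{1-\varepsilon}$ is therefore also NP-hard for the transition-minimal and size-minimal witnesses of [1].

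**Fixed thresholds.** The hardness holds for every fixed rational $\lambda\in(0,1)$, after adding one random initial state.

- For $\mathbf{Pr}^{\max}$, the new state moves to $s_0$ with probability $\lambda$, and otherwise to $\mathrm{fail}$.
- For $\mathbf{Pr}^{\min}$, pad $\varphi$ so that $2^{-N}<\lambda$. The new state moves to $\mathrm{goal}$ with probability $(\lambda-2^{-N})/(1-2^{-N})$, and otherwise to $s_0$.

In both cases, the witnesses are the old witnesses together with the new state.

**Relaxing the probability.** If cycles are allowed, even an exponential loss in probability does not help. In the first MDP, redirect all transitions from circuit nodes into $\mathrm{goal}$ to a new state. This state moves to $\mathrm{goal}$ with probability $4^{-N}$, and otherwise restarts at $s_0$.

A proof together with the new state still has value $1$. In a subsystem containing no proof, each round fails with probability at least $2^{-N}$ under every scheduler. The new state is then visited at most $2^N$ times in expectation, so the value is at most $2^{-N}$.

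It is therefore NP-hard to distinguish whether some subsystem with at most $N^\varepsilon+1$ nonterminal states has value $1$, or every subsystem with fewer than $N^{1-\varepsilon}$ nonterminal states has value at most $2^{-N}$.
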